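\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{On the limit shape of the Eden model in dimensions nine and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eden's conjecture asserts that the limit shape of first-passage percolation on $\mathbb Z^d$ with exponential passage times is a Euclidean ball. It was known to fail for $d\ge 22$, by a computer-assisted argument. We prove that it fails for every $d\ge 9$. The main step is the bound
\[
\mu_d(e_1)\le (10d-15.6)^{-1/2},\qquad d\ge 9,
\]
on the time constant, obtained by exploring the cluster in a moving window of seven hyperplanes. The same bound rules out the ball in dimensions $d\ge 15$ for a class of passage times that includes the uniform distribution. Dimensions $2\le d\le 8$ remain open.
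\end{abstract}

\maketitle

\section{Introduction}

Let $(\tau_e)$ be i.i.d.\ non-negative random variables with distribution function $F$, indexed by the nearest-neighbor edges of $\mathbb Z^d$. We always assume that, for some $a>0$,
\begin{equation}\label{eq:class}
1-e^{-ax}\le F(x)\le ax\qquad\text{for all }x\ge 0.
\end{equation}
The main example is $F(x)=1-e^{-x}$, the edge version of the \emph{Eden model}. Other examples are the uniform distribution on $[0,1]$ and the absolute value of a centered Gaussian.

Put $T(\gamma)=\sum_{e\in\gamma}\tau_e$ for a path $\gamma$, and let $T(x,y)$ be the infimum of $T(\gamma)$ over the paths from $x$ to $y$. The shape theorem \cite{Ric,CD81} provides a norm $\mu_d$ on $\mathbb R^d$, with the symmetries of the lattice, such that almost surely
\begin{equation}\label{eq:shape}
\frac{T(0,x)}{\mu_d(x)}\to 1\qquad\text{as }|x|\to\infty .
\end{equation}
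The unit ball $\mathcal B_d$ of this norm is the \emph{limit shape}. Background can be found in \cite{ADH,Kes}.

Simulated Eden clusters look round \cite{Eden,Ric}, and the assertion that $\mathcal B_d$ is a Euclidean ball for the Eden model is known as Eden's conjecture. We disprove it from dimension nine on.

\begin{theorem}\label{thm:eden}
For the Eden model in any dimension $d\ge 9$, the limit shape $\mathcal B_d$ is not a Euclidean ball.
\end{theorem}

Kesten \cite{Kes} showed that the conjecture fails when $d$ is very large. The estimates of Dhar \cite{Dhar} brought the threshold down to $35$; see also \cite{CEG}. Bertrand and Pertinand \cite{BP} extended Dhar's calculation by computer and reached $d\ge 22$, which to our knowledge was the best result so far. In the plane, simulations indicate a small anisotropy \cite{AD}. The recent preprint \cite{OAI} proves that $\mathcal B_2$ is strictly convex with $C^1$ boundary, but these properties do not distinguish it from a disc. Theorem \ref{thm:eden} settles the cases $9\le d\le 21$. We do not settle the cases $2\le d\le 8$.

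As in the earlier work, we compare an axis with the diagonal. Our main estimate concerns the axis.

\begin{theorem}\label{thm:axis}
For the Eden model in any dimension $d\ge 9$,
\[
\mu_d(e_1)\le \frac1{\sqrt{10d-15.6}} .
\]
\end{theorem}

On the diagonal a first moment bound is enough. Write $\mathbf 1=(1,\dots,1)$.

\begin{proposition}\label{prop:diag}
Let $d\ge 9$ and $\alpha\in\{0,1\}$. If $\E e^{-s\tau_e}\le 1/(s+\alpha)$ for all $s>0$, then
\[
\mu_d(\mathbf 1/\sqrt d)\ge \frac{1.15\sqrt d}{3.475\,d-0.55-\alpha}.
\]
\end{proposition}

\begin{remark}
Proposition \ref{prop:diag} is not new in substance. It is the argument behind the bound $0.3313/\sqrt d$ of \cite{CEG}, applied to paths without immediate reversals; compare \cite{Jan}. By \cite{Mar}, this first moment method is asymptotically sharp as $d\to\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:eden}]
Use Proposition \ref{prop:diag} with $\alpha=1$, and then Theorem \ref{thm:axis}. For $d\ge 9$,
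\[
\mu_d(\mathbf 1/\sqrt d)^{-2}\le\frac{(3.475\,d-1.55)^2}{1.3225\,d}<9.131\,d-7.9<10d-15.6\le\mu_d(e_1)^{-2}.
\]
Thus $\mu_d$ takes different values at two Euclidean unit vectors.
\end{proof}

A coupling carries the conclusion over to other distributions.

\begin{theorem}\label{thm:general}
If $F$ satisfies \eqref{eq:class} and $d\ge 15$, then $\mathcal B_d$ is not a Euclidean ball.
\end{theorem}

We now describe the method. Let $\mathbb H_n=\{x\in\mathbb Z^d:x_1=n\}$. A point of comparison is the treatment of Dhar's exploration by Auffinger and Tang \cite{AT}. There the infection spreads inside $\mathbb H_0$ until it steps into $\mathbb H_1$. The lack of memory of the exponential distribution yields one-step inequalities for the first and second moments of the exit time. These hold uniformly over the cluster already explored, so they can be iterated. The first moment gives
\begin{equation}\label{eq:dhar}
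\mu_d(e_1)\le\sum_{n\ge1}\frac{(1-\frac1{2d})^{n-1}}{n+2(d-1)n^{\frac{d-2}{d-1}}}.
\end{equation}
This is asymptotically sharp, but it is too weak in moderate dimension. For $d=9$ its first four terms already add up to more than $0.12$, while we need $0.116$. Much is lost because the whole cluster, except for one vertex, is discarded whenever a new hyperplane is reached.

We too use a forward-only exploration and the iteration of a one-step inequality that is uniform over the past. However, the infection is here allowed to live in seven consecutive hyperplanes, which advance at a fixed speed $v$. Its clusters are then too large for the isoperimetric bound of \cite{AT} to be efficient. We instead take moments of the number of infection routes, and control the overlap within the cluster through the collisions of two routes. Second moments of path counts were used in high-dimensional first-passage percolation in \cite{CD83,Kes}. The observation that a cutoff costs a branching front little speed goes back to Brunet and Derrida \cite{BD}.

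Section \ref{sec:first} sets up the exploration and bounds the first moment. Section \ref{sec:second} reduces the second moment to one explicit integral, which is estimated in Section \ref{sec:integral}. The numerical work consists of a few values of a polynomial and of the Bessel function $I_0(x)=\sum_{k\ge0}(x/2)^{2k}/(k!)^2$. Section \ref{sec:diag} treats the diagonal, and Section \ref{sec:proofs} completes the proofs.

\section{Exploration in a moving window}\label{sec:first}

In Sections \ref{sec:first}--\ref{sec:integral} the passage times are Exponential$(1)$. We write $D=d-1$ and fix a speed $v>0$.

Give each oriented edge $f=(x,y)$ an independent Poisson process $\Pi_f$ of rate one on $(0,\infty)$. Initially only the origin is infected. At each point of $\Pi_f$, the vertex $y$ becomes infected if $x$ is. Thus a healthy vertex is infected at a rate equal to its number of infected neighbors. By lack of memory, the infected set has the same law as the process $\{x:T(0,x)\le t\}$, $t\ge0$.

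Call a step \emph{forward} if it equals $e_1$, and \emph{lateral} if it is one of the $2D$ vectors $\pm e_2,\dots,\pm e_d$. A \emph{route} is a finite sequence of \emph{marks}
\[
\omega=\big((f_1,t_1),\dots,(f_r,t_r)\big),\qquad 0=t_0<t_1<\dots<t_r,
\]
where $f_1,\dots,f_r$ is a path from the origin made of forward and lateral steps. The path may repeat vertices and edges. The route is \emph{open} if, for every $k$, the first point of $\Pi_{f_k}$ after $t_{k-1}$ is $t_k$. Equivalently, its marks are Poisson points and there is no Poisson point in
\[
V(\omega)=\bigcup_{k=1}^r\{f_k\}\times(t_{k-1},t_k).
\]
The total length of $V(\omega)$ is $t_r$.

A route is \emph{$n$-admissible} if it has exactly $n$ forward steps, its last step is forward, and
\begin{equation}\label{eq:window}
\text{its $i$-th forward step occurs at a time in }\Big[\frac{i-1}v,\frac{i+5}v\Big],\qquad 1\le i\le n.
\end{equation}
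Let $Z_n$ be the number of open $n$-admissible routes. An open route carries the infection, so
\begin{equation}\label{eq:reach}
P\Big(T(0,\mathbb H_n)\le \frac{n+5}v\Big)\ge P(Z_n>0).
\end{equation}

The cost of the constraint \eqref{eq:window} is measured by the volumes
\[
P_j=\operatorname{vol}\big\{s_1<\dots<s_j:\ s_i\in[i-1,i+5]\text{ for all }i\big\},\qquad P_0=1.
\]
The times allowed by \eqref{eq:window} for any $j$ consecutive forward steps form a set of volume $v^{-j}P_j$.

\begin{lemma}\label{lem:vol}
There is $\rho\in(2.4775,\,2.478)$ such that $\rho^j\le P_j\le 9.2\,\rho^j$ for all $j\ge 0$.
\end{lemma}

\begin{proof}
Write the indicator of $s_i<s_{i+1}$ as one minus the indicator of $s_i\ge s_{i+1}$, and expand the product over $i$. Each term cuts $\{1,\dots,j\}$ into blocks of consecutive indices, on each of which $s_i$ is non-increasing. The variables of a block of size $m$ must all lie in the intersection of their $m$ intervals, which has length $(7-m)_+$. Hence this block contributes the factor $(-1)^{m-1}(7-m)_+^m/m!$. Summing over all ways to cut, we obtain
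\[
\sum_{j\ge0}P_jz^j=\frac1{z^6\chi(1/z)},
\]
where
\[
\chi(x)=x^6-6x^5+\frac{25}2x^4-\frac{32}3x^3+\frac{27}8x^2-\frac4{15}x+\frac1{720}.
\]
To four decimal places, $\chi$ takes the following values.
\[
\begin{array}{c|ccccccc}
x&0&0.05&0.3&1&1.5&2.4775&2.478\\ \hline
\chi(x)&0.0014&-0.0048&0.0245&-0.0569&0.3045&-0.0021&0.0030
\end{array}
\]
So $\chi$ has six positive roots $\rho>\rho_2>\dots>\rho_6$, and $\rho$ lies in the stated interval. The generating function equals $(1-\rho z)^{-1}\prod_{i=2}^6(1-\rho_iz)^{-1}$. It follows that $P_j/\rho^j$ increases from $1$ to
\[
\prod_{i=2}^6\Big(1-\frac{\rho_i}\rho\Big)^{-1}=\frac{\rho^5}{\chi'(\rho)}.
\]
We have $\chi'(2.4775)>10.17$. Since $2.4775\in(\rho_2,\rho)$, this point lies to the right of all five roots of $\chi'$, and therefore $\chi'(\rho)>10.17$. Finally $\rho^5<93.44$, so the limit is less than $9.2$.
\end{proof}

From now on we set
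\[
u=v^2/\rho^2 .
\]
Moments of $Z_n$ are computed with the multivariate Mecke formula \cite[Theorem 4.4]{LP}. It expresses the mean of a sum over tuples of distinct Poisson points as an integral over their positions, the integrand being evaluated with these points added to the process.

\begin{lemma}\label{lem:first}
For every $n\ge1$, we have $\E Z_n\ge u^{-n/2}e^{(2D-1)(n-1)/v}$.
\end{lemma}

\begin{proof}
Once its marks are added, a route ending at time $t$ is open with probability $e^{-t}$. Fix the times of the forward steps, the last of which is $t$. Summing over the number and directions of the lateral steps, and integrating over their times, gives $\sum_k(2Dt)^k/k!=e^{2Dt}$. Since $t\ge(n-1)/v$, we get $\E Z_n\ge v^{-n}P_ne^{(2D-1)(n-1)/v}$. Now apply Lemma \ref{lem:vol}.
\end{proof}

\section{A one-step inequality for the second moment}\label{sec:second}

Put $\ell_D(y)=I_0(y/D)^D$ and define the \emph{collision integral}
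\begin{equation}\label{eq:E}
\mathcal E=\int_0^\infty e^{-y}\min\Big\{\big(\ell_D(y)-1\big)\,I_0\Big(\frac{\sqrt u\,y}{2D}\Big)-\frac{y^2}{8D},\ \ 593\,\ell_D(y)\Big\}\,dy .
\end{equation}
This section proves the following criterion.

\begin{proposition}\label{prop:criterion}
If
\[
\kappa:=\frac{2D+u}{4D-1}\,(1+\mathcal E)<1,
\]
then $\mu_d(e_1)\le 1/v$.
\end{proposition}

\begin{proof}
\emph{Step 1: cutting a pair of routes.}
Let $\omega,\omega'$ be $n$-admissible routes. A mark is \emph{common} if it belongs to both, and \emph{private} otherwise. Call the pair \emph{compatible} if no mark of $\omega$ lies in $V(\omega')$ and no mark of $\omega'$ lies in $V(\omega)$. Two open routes are always compatible. By the Mecke formula, $\E Z_n^2$ is the integral of
\[
\exp\big(-|V(\omega)\cup V(\omega')|\big)
\]
over compatible pairs. Here $|\cdot|$ denotes total length. The integral sums over the edges and over the choice of common marks, and it has one time variable for each distinct mark.

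The common marks cut the pair into \emph{stretches}, followed by a final part. A stretch begins at time $0$ or at a common mark, with both routes at the same vertex. Each route then makes a sequence of private steps, possibly empty, which we call its \emph{piece}. The two pieces end at the same vertex, and the next common mark closes the stretch.

Compatibility has two consequences. First, suppose that an interval $\{f\}\times(t_{k-1},t_k)$ of $V(\omega)$ meets an interval $\{f\}\times(t'_{l-1},t'_l)$ of $V(\omega')$. Then $t_k=t'_l$, for otherwise the earlier of these two marks would lie inside the other interval. So $V(\omega)$ and $V(\omega')$ overlap only while both routes wait for a common mark. Consider a stretch of duration $t$ whose last private step occurs at time $m$ after its beginning, with $m=0$ if both pieces are empty. Its contribution to $|V(\omega)\cup V(\omega')|$ is
\[
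2t-(t-m)=t+m .
\]
The final part contributes the sum of its two durations. Second,
\begin{equation}\label{eq:distinct}
\text{two non-empty pieces of a stretch begin with different edges.}
\end{equation}
Indeed, if they began with the same edge, their first intervals would overlap and their first marks would be common.

Give a stretch that advances by $h$ hyperplanes, its closing step included, the weight
\begin{equation}\label{eq:weight}
u^{h}\,e^{-(4D-2)t}\,e^{-t-m}.
\end{equation}
Let $W_k$ be the integral of the product of these weights over all sequences of $k$ stretches that can begin a compatible pair. Set $W_0=1$.

\medskip
\emph{Step 2: the final part.}
Suppose that the last common mark occurs at time $s$ and leads into $\mathbb H_i$, with $s=i=0$ if there is no common mark. Count the remainders of the two routes independently, as in Lemma \ref{lem:first}. Each contributes at most
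\[
v^{-(n-i)}P_{n-i}\,e^{(2D-1)(\frac{n+5}v-s)}\le 9.2\,u^{-(n-i)/2}e^{(2D-1)(\frac{n+5}v-s)} .
\]
This also holds for $i=n$, when the remainders are empty. The square of this bound contains the factor $u^ie^{-(4D-2)s}$, which is the product over all stretches of the first two factors in \eqref{eq:weight}. Therefore
\begin{equation}\label{eq:second}
\E Z_n^2\le 9.2^2\,u^{-n}e^{(4D-2)(n+5)/v}\sum_{k\ge0}W_k .
\end{equation}

\medskip
\emph{Step 3: the one-step inequality.}
We claim that
\begin{equation}\label{eq:iter}
W_{k+1}\le\kappa W_k .
\end{equation}
Fix the first $k$ stretches, and say that they end at time $s$ in $\mathbb H_i$. We show that the total weight of the next stretch is at most $\kappa$, whatever these stretches are.

The closing step is lateral or forward, and summing over it gives a factor of at most $2D+u$. We leave this factor aside. If both pieces are empty, the remaining weight is at most
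\begin{equation}\label{eq:empty}
\int_0^\infty e^{-(4D-1)t}\,dt=\frac1{4D-1}.
\end{equation}

Suppose now that at least one piece is non-empty. The pieces have the same number $j$ of forward steps. By \eqref{eq:window}, the routes must leave $\mathbb H_{i+j}$ by time $(i+j+6)/v$. Thus $m<t\le b_j$, where $b_j=(i+j+6)/v-s$. For fixed pieces,
\[
\int_m^{b_j}e^{-(4D-1)t-m}\,dt
=e^{-4Dm}\,\frac{1-e^{-(4D-1)(b_j-m)}}{4D-1}
\le\frac{4D}{4D-1}\int_m^{b_j}e^{-4Dt}\,dt .
\]
Exchanging the order of integration, we find that these stretches have weight at most
\begin{equation}\label{eq:nonempty}
\frac{4D}{4D-1}\int_0^\infty e^{-4Dt}\sum_{j\ge0}u^jN_j(t)\,dt .
\end{equation}
Here $N_j(t)$ is the measure of the set of possible pairs of pieces, not both empty, that have $j$ forward steps each and satisfy $m<t\le b_j$.

A piece is determined by its forward times together with its lateral steps and their times. The forward times range over a set of volume at most
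\[
\Lambda_j(t)=\min\{t^j/j!,\ v^{-j}P_j\}.
\]
The lateral parts with displacement $(x_2,\dots,x_d)$ and all times in $(0,t)$ have measure
\[
\prod_{l=2}^d\ \sum_{\substack{p,q\ge0\\ p-q=x_l}}\frac{t^{p+q}}{p!\,q!}.
\]
These are the Fourier coefficients of $\prod_{l=2}^d e^{2t\cos\theta_l}$. By Parseval's identity, the pairs of lateral parts with equal displacements have measure $I_0(4t)^D$.

Some of these pairs cannot occur. If both lateral parts are empty, then either both pieces are empty or \eqref{eq:distinct} fails. This removes measure $1$. When $j=0$, condition \eqref{eq:distinct} also excludes the pairs in which each piece consists of one lateral step, and these have measure $2Dt^2$. Hence
\[
N_0(t)\le I_0(4t)^D-1-2Dt^2,\qquad
N_j(t)\le \Lambda_j(t)^2\big(I_0(4t)^D-1\big)\quad(j\ge1).
\]
Using $\Lambda_j(t)\le t^j/j!$, we get
\begin{equation}\label{eq:short}
\sum_{j\ge0}u^jN_j(t)\le\big(I_0(4t)^D-1\big)\,I_0(2\sqrt u\,t)-2Dt^2 .
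\end{equation}

For large $t$ the window gives a better bound. An admissible route cannot enter $\mathbb H_{i+j}$ before time $(i+j-1)/v$. So $N_j(t)=0$ unless
\[
i+j-1\le v(s+t)\le i+j+6 .
\]
For almost every $t$ this leaves at most seven values of $j$. By Lemma \ref{lem:vol} and the choice of $u$, each of them satisfies $u^j\Lambda_j(t)^2\le(P_j/\rho^j)^2\le 9.2^2$. Since $7\cdot 9.2^2<593$,
\begin{equation}\label{eq:long}
\sum_{j\ge0}u^jN_j(t)\le 593\,I_0(4t)^D .
\end{equation}

Insert \eqref{eq:short} and \eqref{eq:long} into \eqref{eq:nonempty}, and substitute $y=4Dt$. The result is at most $\mathcal E/(4D-1)$. Adding \eqref{eq:empty} and restoring the factor $2D+u$ proves \eqref{eq:iter}.

\medskip
\emph{Step 4: conclusion.}
Iterating \eqref{eq:iter} gives $\sum_kW_k\le 1/(1-\kappa)$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:first} and \eqref{eq:second},
\[
P(Z_n>0)\ge\frac{(\E Z_n)^2}{\E Z_n^2}\ge\frac{1-\kappa}{9.2^2}\,e^{-6(4D-2)/v}>0
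\]
for every $n$. On the other hand, \eqref{eq:shape} implies that $T(0,\mathbb H_n)/n$ converges almost surely to $\min\{\mu_d(x):x_1=1\}$. By convexity and reflection symmetry, this minimum is $\mu_d(e_1)$. In view of \eqref{eq:reach}, it cannot exceed $1/v$.
\end{proof}

\section{The collision integral}\label{sec:integral}

\begin{proposition}\label{prop:integral}
If $D\ge 8$ and $\sqrt u/(2D)\le 0.218$, then $\mathcal E<0.1$.
\end{proposition}

\begin{proof}
We first reduce to $D=8$. Let $X_D$ be the average of $D$ independent copies of $\cos\Theta$, where $\Theta$ is uniform on $[0,2\pi]$. Then
\[
\ell_D(y)=\E e^{yX_D}=\sum_{k\ge0}\frac{\E X_D^{2k}}{(2k)!}\,y^{2k}=1+\frac{y^2}{4D}+\cdots .
\]
The variable $X_{D+1}$ is the mean of $D+1$ variables distributed as $X_D$, each omitting one of the copies. By Jensen's inequality, $\E X_D^{2k}$ is therefore non-increasing in $D$. With $c=\sqrt u/(2D)$, the first entry of the minimum in \eqref{eq:E} equals
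\[
\Big(\ell_D(y)-1-\frac{y^2}{8D}\Big)+\big(\ell_D(y)-1\big)\big(I_0(cy)-1\big).
\]
Its Taylor coefficients are non-negative, non-increasing in $D$ for fixed $c$, and non-decreasing in $c$. The second entry is also non-increasing in $D$. Set
\begin{gather*}
B(y)=\big(\ell_8(y)-1\big)I_0(0.218\,y)-\frac{y^2}{64},\\
p(y)=e^{-y}\ell_8(y),\qquad \varphi(y)=p(y)\,I_0(0.218\,y).
\end{gather*}
We conclude that
\begin{equation}\label{eq:three}
\mathcal E\le\int_0^8e^{-y}B(y)\,dy+\int_8^{36}\varphi(y)\,dy+593\int_{36}^\infty p(y)\,dy
=:\text{(I)}+\text{(II)}+\text{(III)}.
\end{equation}

For (I), the expansion $\ell_8(y)=1+y^2/32+15y^4/32768+\cdots$ gives
\[
B(y)=\frac{y^2}{64}+by^4+R(y),\qquad b=\frac{15}{32768}+\frac{0.109^2}{32}=0.000829\ldots ,
\]
where $R(y)/y^6$ is increasing. From $I_0(1)<1.26607$ and $I_0(1.744)<1.91775$ we obtain $B(8)<9.743$, and so $R(8)<5.348<0.0147\cdot 8^6/6!$. Thus
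\[
B(y)\le\frac1{32}\cdot\frac{y^2}{2!}+0.02\,\frac{y^4}{4!}+0.0147\,\frac{y^6}{6!},\qquad 0\le y\le 8 .
\]
For $k=2,4,6$, the integral $\int_0^8e^{-y}\frac{y^k}{k!}\,dy=1-e^{-8}\sum_{l\le k}8^l/l!$ is less than $0.987$, $0.901$ and $0.687$ respectively. Hence
\[
\text{(I)}\le\frac{0.987}{32}+0.02\cdot0.901+0.0147\cdot0.687<0.059 .
\]

For (II), recall that $I_0(x)=\E e^{x\cos\Theta}$. So $\varphi$ is a mixture of exponential functions. In particular it is convex, and the trapezoid rule overestimates its integral. The power series of $I_0$ gives the following upper bounds.
\[
\begin{array}{c|cccccccc}
y&8&12&16&20&24&28&32&36\\ \hline
10^6\,p(y)&2215&333&82.1&28.3&12.2&6.08&3.38&2.03\\
I_0(0.218\,y)&1.92&3.60&7.31&15.5&33.6&74.0&165&371\\
10^5\,\varphi(y)&426&120&61&44&41&45&56&76
\end{array}
\]
Therefore
\[
\text{(II)}\le 4\cdot10^{-5}\,(213+120+61+44+41+45+56+38)<0.025 .
\]

For (III), let $g(x)=\sqrt x\,I_0(x)$. Bessel's equation reads $g''=(1-\frac1{4x^2})g$, so $e^x(g'-g)$ is decreasing. Consequently, once the derivative of $e^{-x}g(x)$ is negative, it stays negative. Since
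\[
e^{-4}g(4)>0.413>e^{-4.5}g(4.5),
\]
the function $e^{-x}g(x)$ is decreasing on $[4.5,\infty)$. Now $y^4p(y)=8^4\big(e^{-y/8}g(y/8)\big)^8$, so $p(y)\le(36/y)^4p(36)$ for $y\ge36$. It follows that
\[
\text{(III)}\le 593\cdot 12\,p(36)<0.015 .
\]
The three bounds add up to $0.099$, and the proposition follows from \eqref{eq:three}.
\end{proof}

\section{The diagonal direction}\label{sec:diag}

\begin{proof}[Proof of Proposition \ref{prop:diag}]
Let $\lambda=1.15$, $S=2d\cosh\lambda$ and $z=3.475\,d-0.55$. Since $2\cosh\lambda<3.475$, we have, for $d\ge9$,
\[
\delta:=z^2-Sz+2d-1\ge 2d-1-0.55\,z=0.08875\,d-0.6975>0 .
\]
For each of the $2d$ unit steps $f$, put $w(f)=e^{\lambda f\cdot\mathbf 1}$ and $h(f)=z-w(-f)>0$. Using $w(g)w(-g)=1$, we find
\[
\sum_{g\ne-f}w(g)h(g)=z\big(S-w(-f)\big)-(2d-1)=zh(f)-\delta .
\]
So the non-negative matrix with entries $w(g)/z$ for $g\ne-f$, and $0$ for $g=-f$, has spectral radius less than one. A self-avoiding path never reverses a step. Hence
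\[
M:=\sum_\gamma z^{-|\gamma|}e^{\lambda\, x(\gamma)\cdot\mathbf 1}<\infty ,
\]
where the sum is over self-avoiding paths from the origin, $|\gamma|$ is the number of edges, and $x(\gamma)$ is the endpoint.

Take $s=z-\alpha$. The edges of a self-avoiding path are distinct, so $\E e^{-sT(\gamma)}\le z^{-|\gamma|}$. A union bound and Markov's inequality give
\[
P\big(T(0,n\mathbf 1)<tn\big)\le e^{stn}\sum_{\gamma:\,x(\gamma)=n\mathbf 1}z^{-|\gamma|}\le Me^{(st-\lambda d)n}.
\]
The right side tends to zero when $t<\lambda d/s$. Thus $\mu_d(\mathbf 1)\ge\lambda d/s$, and dividing by $\sqrt d$ finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:axis} and \ref{thm:general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:axis}]
Choose $v^2=10d-15.6=10D-5.6$, where $D\ge8$. Lemma \ref{lem:vol} gives $\rho^2>6.138$, so
\[
u\le\frac{10D-5.6}{6.138}\le 1.63\,D-0.91 .
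\]
The ratio $(1.63\,D-0.91)/D^2$ is decreasing for $D\ge8$. Hence
\[
\frac{\sqrt u}{2D}\le\frac{\sqrt{12.13}}{16}<0.218,
\]
and Proposition \ref{prop:integral} yields $\mathcal E<0.1$. Moreover,
\[
\frac{2D+u}{4D-1}\le\frac{3.63\,D-0.91}{4D-1}\le 0.9075 .
\]
Thus $\kappa\le 0.9075\cdot1.1<1$, and Proposition \ref{prop:criterion} gives $\mu_d(e_1)\le1/v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Multiplying all passage times by $a$ only dilates the limit shape, so we may take $a=1$. We use the quantile coupling of \cite{AT,Mar}. If $(\tau_e)$ are i.i.d.\ Exponential$(1)$, then the variables
\[
\tau_e^F=\inf\{x\ge0:F(x)\ge1-e^{-\tau_e}\}
\]
are i.i.d.\ with distribution $F$. Let $\mu_d^F$ be their norm. The lower bound in \eqref{eq:class} gives $\tau_e^F\le\tau_e$, so the bound of Theorem \ref{thm:axis} holds for $\mu_d^F(e_1)$ as well. The upper bound in \eqref{eq:class} gives
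\[
\E e^{-s\tau_e^F}=s\int_0^\infty e^{-sx}F(x)\,dx\le\frac1s ,
\]
so Proposition \ref{prop:diag} applies with $\alpha=0$. For $d\ge15$ we obtain
\[
\mu_d^F(\mathbf 1/\sqrt d)^{-2}\le\frac{(3.475\,d-0.55)^2}{1.3225\,d}<9.131\,d-2.8<10d-15.6\le\mu_d^F(e_1)^{-2}.
\]
Hence the limit shape is not a Euclidean ball.
\end{proof}

\end{document}
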